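# Kubo-Martin-Schwinger relation for a mobile impurity beyond thermal equilibrium, and its converse

Claude

*Autonomous unpublished manuscript*

We study the injection and ejection of a mobile impurity in the repulsive Yang-Gaudin model when the host gas is in a non-thermal stationary state. The Kubo-Martin-Schwinger (KMS) relation resolved in the spin rapidity was known at thermal equilibrium. We extend it to generalized Gibbs states and to the individual eigenstates that represent them. Imaginary time is replaced by the flow of the charge that defines the state. We then prove a converse. Under a mild condition on the momentum tail, the ordinary KMS relation between the two unresolved Green's functions holds if and only if the gas has the Fermi-Dirac distribution and the spin rapidity has its Gibbs distribution. At any nonzero repulsion, detailed balance for this single pair of operators therefore certifies that the whole gas is thermal.

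---

A thermal state can be recognized from its fluctuations. At inverse temperature $\beta$, every pair of operators obeys the KMS condition [1, 2]

$$\langle A(t-i\beta)B\rangle=\langle BA(t)\rangle . \tag{1}$$

Imposed on all pairs, this condition characterizes equilibrium [3]. An experiment has access to only a few operators, however, and (1) for one pair need not constrain the rest of the system.

For an impurity, the accessible pair is its creation and annihilation operator. Equation (1) then becomes a detailed balance between injection and ejection spectra [4], which can also be read as a Crooks relation [5, 6]. Gamayun, Panfil and Sant'Ana [7] refined this relation for the integrable impurity of the Yang-Gaudin model. Using a Riemann-Hilbert problem, they showed that in a thermal gas it holds separately at each value of the spin rapidity. They asked whether a KMS relation exists beyond thermal equilibrium.

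Some answers are known in other settings. The thermal fluctuation-dissipation relation fails after a quench in the Ising chain [8]. Mode-dependent versions survive in free models [9], and at small momentum in the Lieb-Liniger gas [10]. Generalized Gibbs ensembles obey Tasaki-Crooks relations [11, 12], and KMS relations for eigenstates have been studied in non-integrable systems [13]. Recent work related to the present model concerns determinant asymptotics [14] and momentum relaxation [15].

Here we answer the question of Ref. [7] in both directions. A generalized relation holds out of equilibrium, and the ordinary one cannot.

*The model and its correlation functions:* We consider spinless fermions and one impurity of the same mass on a ring of length $L$,

$$H=-\tfrac12\partial_X^2-\tfrac12\sum_j\partial_{x_j}^2+g\sum_j\delta(x_j-X),\qquad g>0. \tag{2}$$

An eigenstate without the impurity is a set $\mathbf q$ of free momenta. An eigenstate with the impurity is a set $\mathbf p$ of rapidities together with a spin rapidity $\lambda$, equal to $g\Lambda/2$ in the notation of Ref. [7].

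By a *charge* we mean a real $C^2$ function $f$ whose first two derivatives are polynomially bounded. A transition between $\mathbf q$ and $\mathbf p$, with $|\mathbf p|=|\mathbf q|+1$, transfers the amount

$$X_f=\sum_{p\in\mathbf p}f(p)-\sum_{q\in\mathbf q}f(q). \tag{3}$$

The choices $f=p$ and $f=p^2/2$ give the transferred momentum $k$ and energy $\omega$.

The gas is described by an occupation function

$$\sigma(p)=\frac1{1+e^{w(p)}}, \tag{4}$$

where $w$ is any charge for which $\sigma$ decays faster than every power. We realize this state in two ways. The first is the ensemble in which levels are filled independently with probability $\sigma$. The second is any sequence of eigenstates such that $(2\pi/L)\sum h$, summed over the occupied levels, tends to $\int\sigma h$ for all continuous polynomially bounded $h$. In the presence of the impurity we also require the spin rapidity to converge.

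We write $\kappa=g/2$, $\gamma=g/2\pi$ and

$$P_\lambda(p)=\frac{\gamma}{(p-\lambda)^2+\kappa^2},\qquad \langle h\rangle=\int P_\lambda(p)h(p)\,dp . \tag{5}$$

Let $A^{\rm in}_\lambda$ be the joint spectral measure of any finite list of transfers (3), for injection into states with spin rapidity $\lambda$. Let $A^{\rm ej}_\lambda$ be the corresponding measure for ejection from such states. Their weights are given below Eq. (14), and their total masses are $1$ and $n(\lambda)=\langle\sigma\rangle$. We set

$$G_{\rm in}[f;\lambda]=\int e^{iX_f}dA^{\rm in}_\lambda,\qquad G_{\rm ej}[f;\lambda]=\int e^{-iX_f}dA^{\rm ej}_\lambda . \tag{6}$$

For $f=xp-tp^2/2$ these are the resolved Green's functions $G_{\rm in,ej}(x,t,\lambda)$ of Ref. [7], up to a common Jacobian.

We can now state the first result.

**Theorem 1.** *As $L\to\infty$, both measures converge weakly, with the same limits for the ensemble and for eigenstates. With $F(\lambda)=\langle\ln(1-\sigma)\rangle$, the limits satisfy*

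$$dA^{\rm ej}_\lambda=e^{F(\lambda)-X_w}\,dA^{\rm in}_\lambda . \tag{7}$$

*Equivalently, for every charge $f$,*

$$G_{\rm ej}[f;\lambda]=e^{F(\lambda)}\,G_{\rm in}[-f+iw;\lambda]. \tag{8}$$

For $w=\beta(p^2/2-\mu)$ we have $X_w=\beta(\omega-\mu)$, and an integration by parts turns $F$ into $\beta$ times the impurity free energy of Ref. [7]. Equation (8) then reduces to the main result of that paper.

Spectroscopy resolves neither $\lambda$ nor the higher charges. It measures the distributions in $(k,\omega)$ given by

$$A^{\rm in}=\int\frac{d\lambda}{2\pi}A^{\rm in}_\lambda,\qquad A^{\rm ej}=\int\frac{\varrho(d\lambda)}{n(\lambda)}A^{\rm ej}_\lambda . \tag{9}$$

Here $\varrho$ is the distribution of the spin rapidity before ejection, which we allow to be any probability measure. The ordinary KMS relation states that, for some constant $\mathcal N>0$,

$$A^{\rm ej}(dk,d\omega)=\mathcal N e^{-\beta\omega}A^{\rm in}(dk,d\omega). \tag{10}$$

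Our converse uses one condition on the tail of $r(p)=e^{\beta p^2/2-w(p)}$.

**(T)** Either $r$ is bounded, or $\ln r(p_n)\ge|p_n|^\delta$ for some $\delta>0$ and some sequence $|p_n|\to\infty$.

This holds for every $\beta$ if, on each half-line, $w$ differs from a polynomial by a bounded function. It therefore covers ensembles built from finitely many local charges, their bounded deformations, and mixtures of displaced thermal clouds.

**Theorem 2.** *Let $\beta>0$ and assume (T). Then (10) holds for some $\mathcal N$ if and only if, for some $\mu$,*

$$\sigma(p)=\frac1{1+e^{\beta(p^2/2-\mu)}}\quad\text{and}\quad \varrho(d\lambda)\propto n(\lambda)e^{-F(\lambda)}d\lambda . \tag{11}$$

In particular, a state with a sharp spin rapidity never satisfies (10), even in a thermal gas.

*Bethe ansatz solution:* Our only input is the solution of McGuire [16], in the form given in Sec. 5 of Ref. [17]. The free momenta lie in $\Gamma_0=2\pi\mathbb Z/L$. The rapidities are distinct elements of the set $\Gamma_\lambda$ of roots of

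$$\kappa\cot(pL/2)=p-\lambda . \tag{12}$$

Define a matrix $O$ with columns $p\in\Gamma_\lambda$ and rows in $\{*\}\cup\Gamma_0$ by

$$O_{*p}=\sqrt{u_p},\qquad O_{qp}=\frac{\sqrt{gu_p/L}}{p-q},\qquad u_p=\frac{\partial p}{\partial\lambda}=\frac{g/L}{(p-\lambda)^2+\kappa^2+g/L}. \tag{13}$$

Let $D(\mathbf q,\mathbf p)$ be its minor with rows $\{*\}\cup\mathbf q$ and columns $\mathbf p$. The form factor of the impurity field is [17, Eq. (5.23)]

$$L\,|\langle\mathbf q|\psi_\downarrow(0)|\mathbf p,\lambda\rangle|^2=\frac{D(\mathbf q,\mathbf p)^2}{\sum_{p\in\mathbf p}u_p}. \tag{14}$$

As in Ref. [17], we treat the total momentum as continuous, which amounts to averaging over a flux coupled to the impurity. The sum over spin rapidities then becomes $\int (d\lambda/2\pi)\,L\sum u_p$, which cancels the denominator in (14).

Accordingly, $A^{\rm in}_\lambda$ gives weight $D^2$ to each $\mathbf p$ at fixed $\mathbf q$, and $A^{\rm ej}_\lambda$ gives weight $D^2$ to each $\mathbf q$ at fixed $\mathbf p$. For ejection the denominator tends to $n(\lambda)$ and is restored in (9).

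*Impurity Green's functions:* Denote divided differences by $b[p,q]$ and $b[p,q,q']$. Define the Fredholm series

$$\Xi_\lambda[a,b]=\sum_{n\ge0}\frac{\gamma^n}{n!}\int\prod_{i=1}^n a(q_i)\,dq_i\ \det_{0\le i,l\le n}B_{il}, \tag{15}$$

where, for $i,l\ge1$,

$$B_{00}=\langle b\rangle,\qquad B_{0l}=B_{l0}=\langle b[\cdot,q_l]\rangle,\qquad B_{il}=\langle b[\cdot,q_i,q_l]\rangle . \tag{16}$$

In Section S1 we show that, with $b=e^{if}$, both realizations of the state give

$$G_{\rm in}[f;\lambda]=\Xi_\lambda[\sigma/b,b],\qquad G_{\rm ej}[f;\lambda]=\partial_y\det\!\big(1+\sigma P_\lambda b^{-1}(y+Y)\big). \tag{17}$$

Here $y$ stands for the constant kernel, in which the determinant is affine, and

$$Y(p,p')=-b(p)-(p'-\lambda)\,b[p,p']+\gamma\,{\rm p.v.}\!\int b[q,p,p']\,dq .$$

These formulas extend the determinants of Refs. [7, 17, 18] from space-time translations to arbitrary charges.

*Generalized KMS relation:* We use the ensemble realization and the finite-size mechanism of the Tasaki-Crooks relation [11, 12]. A pair $(\mathbf q,\mathbf p)$ has weight $D^2e^{-\sum w(q)}/Z_0$ in injection and $D^2e^{-\sum w(p)}/Z_\lambda$ in ejection. The partition functions are the products of $(1-\sigma)^{-1}$ over $\Gamma_0$ and $\Gamma_\lambda$. At every $L$, therefore,

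$$dA^{\rm ej}_\lambda=(Z_0/Z_\lambda)\,e^{-X_w}dA^{\rm in}_\lambda . \tag{18}$$

By (12), the roots correspond one-to-one to the free momenta through $p=q+2\vartheta(p)/L$, where $\vartheta={\rm arccot}[(p-\lambda)/\kappa]\in(0,\pi)$. Since $\vartheta'=-\pi P_\lambda$,

$$\ln\frac{Z_0}{Z_\lambda}\to\int\frac{dp}{\pi}\,\vartheta(p)\,\partial_p\ln(1-\sigma)=F(\lambda).$$

Include $X_w$ among the recorded transfers and test (18) against continuous functions of compact support. The weak convergence established in Section S1 gives (7), which proves Theorem 1. Integrating (7) over $\lambda$ proves the "if" part of Theorem 2.

*The converse and the pair threshold:* Equation (10) only says that an average of $e^{\beta\omega-X_w}$ over infinitely many processes is constant. To remove the average we go to large momentum, in the spirit of the operator product expansion [19]. We outline the argument here and give the proof in Sections S2–S4.

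Near $\omega=k^2/4$ the dominant process involves two particles of momentum about $k/2$ and one hole of momentum $q$. Its kinematics gives $2\omega/k-k/2\simeq q+v$, where $v$ measures the relative energy of the pair and has the sign of $k$. In the limits $k\to\pm\infty$, Eq. (10) becomes

$$m*\tau_\pm=C_\chi\,\sigma*v_\pm^{-1/2},\qquad m=\sigma/r . \tag{19}$$

Here $C_\chi>0$ is a constant, $v_\pm^{-1/2}$ is $|v|^{-1/2}$ restricted to $\pm v>0$, and $\tau_\pm$ are unknown positive measures on the same half-lines.

The two equations make the ratio of the Fourier transforms of $\sigma$ and $m$ analytic in both half-planes. A Liouville argument shows that the ratio is constant, so $\sigma$ is thermal. A Volterra representation of the equal-time function then fixes $\varrho$.

*Non-interacting limit.* For $g\to0$ only the $n=0$ term of (15) survives, and $G_{\rm in}[f;\lambda]=e^{if(\lambda)}$. Equation (8) gives $G_{\rm ej}[f;\lambda]=\sigma(\lambda)e^{-if(\lambda)}$, in agreement with Ref. [7]. At $g=0$, a Maxwellian $\varrho$ satisfies (10) for every $\sigma$. Theorem 2 is therefore an effect of the interaction, however weak.

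*Conclusions:* The refined KMS relation does not require thermal equilibrium or an ensemble average, provided the transfer of the charge $w$ is recorded. If only energy and momentum are recorded, detailed balance singles out the thermal state of both the gas and the impurity.

We have treated repulsive coupling only. The converse also leaves open the states excluded by (T), for which $r$ is unbounded while $\ln r$ stays below every positive power of $|p|$.

---

[1] R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957).
[2] P. C. Martin and J. Schwinger, Phys. Rev. **115**, 1342 (1959).
[3] R. Haag, N. M. Hugenholtz, and M. Winnink, Commun. Math. Phys. **5**, 215 (1967).
[4] W. E. Liu, Z.-Y. Shi, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. **125**, 065301 (2020).
[5] M. Heyl and S. Kehrein, Phys. Rev. Lett. **108**, 190601 (2012).
[6] *The Tasaki-Crooks fluctuation theorem for the heavy Fermi polaron*, arXiv:2612.16534.
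[7] O. Gamayun, M. Panfil, and F. T. Sant'Ana, arXiv:2308.06482.
[8] F. H. L. Essler, S. Evangelisti, and M. Fagotti, arXiv:1208.1961.
[9] L. Foini, A. Gambassi, R. Konik, and L. F. Cugliandolo, arXiv:1610.00101.
[10] J. De Nardis and M. Panfil, SciPost Phys. **1**, 015 (2016).
[11] J. M. Hickey and S. Genway, arXiv:1403.3542.
[12] J. Mur-Petit, A. Relaño, R. A. Molina, and D. Jaksch, arXiv:1711.00871.
[13] J. D. Noh, A. Lasek, J. LeSchack, and N. Yunger Halpern, arXiv:2507.07249.
[14] O. Gamayun, arXiv:2610.18750.
[15] F. T. Sant'Ana, arXiv:2611.32280.
[16] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).
[17] O. Gamayun, A. G. Pronko, and M. B. Zvonarev, New J. Phys. **18**, 045005 (2016), arXiv:1511.05922.
[18] O. Gamayun, M. Panfil, and F. T. Sant'Ana, Phys. Rev. A **106**, 023305 (2022).
[19] E. Braaten and L. Platter, arXiv:0803.1125.

---

# Supplemental Material

Throughout, $\ell=1+|\lambda|$, and $\varpi\ge1$ denotes a polynomial weight that may be enlarged from line to line. Constants $C$ do not depend on $\lambda$ or on the large parameters. The symbol $O(R^{-\infty})$ means smaller than every inverse power of $R$.

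## S1 Thermodynamic limit of the Green's functions

**Summation identities.** The function $\mathcal R(z)=[z-\lambda-\kappa\cot(zL/2)]^{-1}$ maps the upper half-plane to the lower one, and $z\mathcal R(z)\to1$ as $z\to i\infty$. Its poles are the roots $p$, with residues $u_p$. Hence $\mathcal R=\sum_pu_p/(z-p)$ and $\sum_pu_p=1$. For $q\in\Gamma_0$ we have $\mathcal R(q)=0$ and $\mathcal R'(q)=-L/g$, so

$$\sum_p\frac{u_p}{p-q}=0,\qquad \frac gL\sum_p\frac{u_p}{(p-q)(p-q')}=\delta_{qq'} . \tag{S1.1}$$

The partial fraction expansion of the cotangent, summed symmetrically, and Eq. (12) give

$$\frac gL\sum_q\frac1{p-q}=p-\lambda,\qquad \frac gL\sum_q\frac1{(q-p)(q-p')}=\frac{\delta_{pp'}}{u_p}-1 . \tag{S1.2}$$

Thus $O$ is orthogonal. As $L\to\infty$, $\mathcal R(z)\to(z-\lambda+i\kappa)^{-1}$ in the upper half-plane. This is the Stieltjes transform of $P_\lambda$, so $\sum_pu_p\delta_p\to P_\lambda$ weakly.

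**Bounds.** Let $b$ be bounded, and let $b',b''$ be polynomially bounded within distance $2$ of $q$ and $q'$. Then

$$|b[p,q]|\le\frac{\varpi(q)}{1+|p-q|},\qquad |b[p,q,q']|\le\frac{\varpi(q)\varpi(q')}{1+|p-q|}. \tag{S1.3}$$

The first bound is immediate. For the second, if $|p-q|>1$, write the divided difference as $(b[p,q']-b[q,q'])/(p-q)$. If $|p-q|\le1$ and $|q-q'|>2$, write it as $(b[p,q]-b[p,q'])/(q-q')$. In the remaining case use the bound on $b''$.

Since $\langle(1+|p|)^{-1}\rangle\le C/\ell$, it follows that

$$|B_{0l}|\le\varpi(q_l)/\ell,\qquad |B_{il}|\le\varpi(q_i)\varpi(q_l)/\ell . \tag{S1.4}$$

Hadamard's inequality bounds a $d\times d$ determinant with entries at most $\alpha_i\alpha_l$ by $d^{d/2}\prod\alpha_i^2$. Take $\alpha_0^2=\langle|b|\rangle+1/\ell$ and $\alpha_i^2=\varpi(q_i)^2/\ell$. For rapidly decreasing $a$, the series (15) then converges absolutely. With $a_M=a\,1_{[-M,M]}$ we also obtain

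$$|\Xi_\lambda[a,b]-\langle b\rangle|\le C\big(\langle|b|\rangle/\ell+\ell^{-2}\big), \tag{S1.5}$$

$$|\Xi_\lambda[a,b]-\Xi_\lambda[a_M,b]|\le C\big(\langle|b|\rangle+\ell^{-2}\big)\int_{|q|>M}|a|\varpi^2dq . \tag{S1.6}$$

**Injection.** By the Cauchy-Binet formula, $\sum_{\mathbf p}D^2\prod b(p)$ is the principal minor of $ObO^T$ on $\{*\}\cup\mathbf q$. Insert

$$b(p)=b(q)+b[q,q'](p-q)+b[p,q,q'](p-q)(p-q')$$

and use (S1.1). The $**$, $*q$ and $qq'$ entries of $ObO^T$ become

$$\sum_pu_pb(p),\qquad \sqrt{\tfrac gL}\sum_pu_pb[p,q],\qquad b(q)\delta_{qq'}+\tfrac gL\sum_pu_pb[p,q,q'] .$$

Divide the minor by $\prod b(q)$ and expand it in principal minors. The result is (15), with $P_\lambda$ replaced by $\sum u_p\delta_p$ and $\gamma\int a\,dq$ replaced by $(g/L)\sum_{q\in\mathbf q}1/b(q)$. Terms with coinciding $q_i$ vanish, so the ensemble average just inserts a factor $\sigma(q)$ and extends each sum to $\Gamma_0$.

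In both realizations every term converges. By (S1.3) and Hadamard's inequality, the series is dominated uniformly in $L$. This proves the first formula in (17).

**Ejection.** The sum $\sum_{\mathbf q}D^2\prod b(q)$ is the coefficient of $y$ in the principal minor of $O^T(y\oplus b)O$ on $\mathbf p$. The same interpolation formula, now with (S1.2), gives the entries

$$b(p)\delta_{pp'}+\sqrt{u_pu_{p'}}\,\big(y+Y_L(p,p')\big).$$

Here $Y_L$ is $Y$ with $\gamma\int dq$ replaced by the symmetric sum $(g/L)\sum_q$. At large $q$ we have $b[q,p,p']=-b[p,p']/q+O(q^{-2})$, and the first term cancels in that sum. Hence $Y_L\to Y$ locally uniformly, with a polynomial bound in $p,p'$. Since $Lu_p\to2\pi P_\lambda(p)$, the same dominated expansion gives the second formula in (17).

**Convergence of the measures.** Let $f$ run over linear combinations of finitely many charges. Both limits in (17) are continuous in the coefficients, so Lévy's continuity theorem gives weak convergence.

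We also need a weighted version. Let $h$ be a charge that is bounded above, with $\sigma e^{-h}$ rapidly decreasing. The same argument applies to the ensemble measure multiplied by $e^{X_h}$. Identifying the limit with compactly supported test functions, we get

$$\int e^{X_h+iX_f}dA^{\rm in}_\lambda=\Xi_\lambda[\sigma/b,b],\qquad b=e^{h+if}. \tag{S1.7}$$

## S2 Equal-time Green's function and the spin rapidity

**Volterra representation.** Let $\zeta=\lambda+i\kappa$. We claim that for $x>0$

$$G_{\rm in}(x,0,\lambda)=e^{ix\zeta}+\int_0^x\mathcal K(x,y)e^{iy\zeta}dy, \tag{S2.1}$$

where $\mathcal K$ is independent of $\lambda$, is smooth on $0\le y\le x$, and satisfies $\mathcal K(x,0)=0$.

Put $e_x(p)=e^{ipx}$. Since $\langle e_y\rangle=e^{iy\zeta}$ for $y\ge0$, the entries (16) for $b=e_x$ are $e_x(\zeta)$, $e_x[\zeta,q_l]$ and $e_x[\zeta,q_i,q_l]$. They are entire in $\zeta$. They decompose as

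$$B=B^0+e^{ix\zeta}v_\zeta v_\zeta^T,\qquad v_\zeta=\Big(1,\frac1{\zeta-q_1},\dots,\frac1{\zeta-q_n}\Big)^T,$$

where $B^0_{00}=0$ and

$$B^0_{0l}=i\int_0^\infty e^{iy\zeta}e_{x-y}(q_l)\,dy,\qquad B^0_{il}=i\int_0^\infty e^{iy\zeta}e_{x-y}[q_i,q_l]\,dy .$$

For $n\ge1$ it follows that $\det B=\det B^0+e^{ix\zeta}R_1(\zeta)$, where $\det B^0$ and $R_1$ are rational in $\zeta$ and vanish at infinity. Closing contours shows that the inverse Fourier transform of the entire function $\det B$ is supported in $[0,x]$. On that interval it equals the inverse transform of $\det B^0$.

The latter is a sum of at most $(n+1)!$ convolutions of $n+1$ smooth functions on the half-line. Each convolution is an integral over a simplex of volume $y^n/n!$, so it is smooth and vanishes at $y=0$. Each derivative in $x$ or $y$ costs only a polynomial factor in $n$ and the $q_i$. The weight $\gamma^n/n!$ in (15) therefore makes the series converge together with all its derivatives. This proves (S2.1). The case $x<0$ follows by complex conjugation.

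**Sum rule.** For $\chi\in C_c^\infty(\mathbb R)$ let $\tilde\chi(k)=\int\chi(x)e^{ikx}dx$. By (S2.1),

$$\int\tilde\chi\,dA^{\rm in}_\lambda=\int\theta(y)e^{i\lambda y-\kappa|y|}dy,$$

where $\theta$ is continuous, piecewise smooth and compactly supported, with $\theta(0)=\chi(0)$. The integral over $\lambda$ equals $2\pi\chi(0)=\int\tilde\chi\,dk$. Hence the momentum marginals satisfy

$$\int d\lambda\,A^{\rm in}_\lambda(dk)=dk . \tag{S2.2}$$

**Uniqueness.** Let $c$ be a positive measure with $\int c(d\lambda)\ell^{-2}<\infty$ and $\int c(d\lambda)A^{\rm in}_\lambda(dk)=dk$. We show that $c(d\lambda)=d\lambda$.

Given $\theta\in C_c^\infty(0,\infty)$, solve the Volterra equation

$$\chi(y)+\int_y^\infty\mathcal K(x,y)\chi(x)\,dx=\theta(y),\qquad y\ge0,$$

with $\chi=0$ beyond the support of $\theta$. The solution is smooth, and $\chi(0)=0$ because $\mathcal K(x,0)=0$. Extended by zero to $y<0$, it has $\tilde\chi=O(k^{-2})$. Therefore

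$$\int c(d\lambda)\int\theta(y)e^{iy\zeta}dy=\int\tilde\chi\,dk=0 .$$

The Fourier transform of $c$ thus vanishes for $y>0$, and by reality also for $y<0$. So $c$ has a polynomial density. The growth condition makes the density constant, and (S2.2) fixes the constant to $1$.

## S3 Expansion in fast particles

Fix $M>2$, and call a rapidity fast if $|p|>2M$. For $|q_i|\le M$ the matrix (16) splits as

$$B=B^s+\int_{|p|>2M}P_\lambda(p)b(p)\,v_pv_p^T\,dp,$$

where $B^s$ is (16) computed for $b\,1_{[-2M,2M]}$. Expanding in the rank-one terms gives

$$\Xi_\lambda[a_M,b]=\sum_{j\ge0}\frac1{j!}\int_{|p_i|>2M}\prod_{i=1}^jP_\lambda(p_i)b(p_i)\,dp_i\ T_j(p_1,\dots,p_j), \tag{S3.1}$$

$$T_j=(-1)^j\sum_{n\ge j-1}\frac{\gamma^n}{n!}\int\prod_{i=1}^na_M(q_i)\,dq_i\ \det\begin{pmatrix}B^s&V\\V^T&0\end{pmatrix},\qquad V=(v_{p_1},\dots,v_{p_j}).$$

Only the values of $b$ on $[-2M,2M]$ enter $T_j$.

**Positivity.** Take $b=e^{if}$ and $a=\sigma/b$. At finite $L$, the $j$-th term collects the states $\mathbf p$ with exactly $j$ fast rapidities, for the gas with occupation $\sigma1_{[-M,M]}$. Hence $T_j$ is the Fourier transform of a positive measure, that of the transfers carried by the slow variables. This property persists as $L\to\infty$.

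**Estimates.** The matrix $B^s$ obeys (S1.4) uniformly in $M$, and $|B^s_{00}|\le C\min(1,M^3/\ell^2)$. Equation (S1.5) and Hadamard's inequality give

$$|T_0|\le CM^3/\ell^2,\qquad |T_1|\le C. \tag{S3.2}$$

For $j\ge2$, order the fast rapidities so that $|p_1|\ge|p_2|\ge\dots$. Replace $v_{p_i}$ by $v_{p_i}-v_{p_1}$ for $i\ge2$, in both borders. The entries of this vector are at most $4|p_1-p_i|/|p_1p_i|\le8/|p_i|$. Hadamard's inequality gives

$$|T_j|\le C_j\,\frac{(p_1-p_2)^2}{p_1^2p_2^2}\prod_{i\ge3}p_i^{-2},\qquad C_j=64^j\sum_{n\ge j-1}\frac{C^{n+1}(2n+2)^{(n+1+j)/2}}{n!}. \tag{S3.3}$$

Summing over $j$ first shows that $\sum_jC_jx^j/j!<\infty$ for every $x>0$.

For $j=2$, the $n=1$ determinant equals $(\det V)^2$. Each higher term is homogeneous of degree $n-1\ge1$ in $B^s$, whose entries carry a factor $\min(1,M^2/\ell)$. Therefore

$$T_2=\gamma\frac{(p_1-p_2)^2}{p_1^2p_2^2}\left[\int\frac{p_1^2p_2^2\,a_M(q)\,dq}{(p_1-q)^2(p_2-q)^2}+O(M^2/\ell)\right]. \tag{S3.4}$$

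## S4 Proof of the converse

Assume (10), and put $Z=X_{\ln r}=\beta\omega-X_w$. By Theorem 1, for every $\Phi(k,\omega)\ge0$,

$$\int c(d\lambda)\int\Phi\,e^ZdA^{\rm in}_\lambda=\int d\lambda\int\Phi\,dA^{\rm in}_\lambda,\qquad c(d\lambda)=\frac{2\pi e^{F(\lambda)}}{\mathcal Nn(\lambda)}\varrho(d\lambda). \tag{S4.1}$$

Since $F\le0$ and $n(\lambda)\ge C^{-1}\ell^{-2}$, we have $\int c(d\lambda)\ell^{-2}<\infty$.

**Step 1: $r$ is bounded.** Fix a bounded interval $J$ with $c(J)>0$. Let $\phi$ be a strictly positive Schwartz function with compactly supported Fourier transform. For large $|p|$, consider $\int\phi(k-p)\,\phi(Z-\ln r(p))\,dA^{\rm in}_\lambda$ with $\lambda\in J$. By (S1.6), truncating $\sigma$ at $M=|p|^{1/2}$ changes this integral by $O(|p|^{-\infty})$.

By positivity we may then keep only the $j=1$ term of (S3.1), restricted to $|p_1-p|\le|p|^{-\nu}$. We choose $\nu>0$ so that $\ln r$ varies by at most $1$ on this interval.

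As $|p|\to\infty$, $T_1$ converges to the series (15) with $\det B$ replaced by its $00$ cofactor. The convergence is locally uniform in the Fourier variables and uniform on $J$. The limit is continuous and equals $1$ at $b=1$. The slow transfers are therefore tight, with mass tending to $1$, and the integral is at least $C^{-1}|p|^{-2-\nu}$.

Fix $\delta>0$. The integrand is bounded, and it is $O(|p|^{-\infty})$ outside the event

$$|k-p|\le|p|^\delta,\qquad Z\ge\ln r(p)-|p|^\delta .$$

This event thus has measure at least $C^{-1}|p|^{-2-\nu}$. Apply (S4.1) and (S2.2) to the indicator of $|k-p|\le|p|^\delta$. We obtain

$$r(p)\,e^{-|p|^\delta}|p|^{-2-\nu}\le C|p|^\delta .$$

As $\delta$ is arbitrary, the second alternative of (T) is excluded, and $r$ is bounded.

From now on $m=\sigma/r=(1-\sigma)e^{-\beta p^2/2}$. Both $m$ and $\sigma=rm$ have Gaussian decay. The right side of (S4.1) has the same form as the left, with $(r,m,c)$ replaced by $(1,\sigma,d\lambda)$. Every estimate below therefore applies to both sides.

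**Step 2: an a priori bound.** Take $\Phi=e^{-\omega/R^2}$ with $R$ large, and use (S1.7) with $b=re^{-p^2/2R^2}$. By (S1.5), $\langle b\rangle\le2\Xi_\lambda+C\ell^{-2}$ for all $\lambda$. Also by (S1.5), the right side of (S4.1) is at most $CR$. Hence

$$\int s(p)\,e^{-p^2/2R^2}dp\le CR,\qquad s(p)=r(p)\int c(d\lambda)P_\lambda(p). \tag{S4.2}$$

**Step 3: the pair threshold.** Let $\phi_i(y)=\int\hat\phi_i(\xi)e^{i\xi y}d\xi$ for $i=1,2$, with $\hat\phi_i\in C_c^\infty$ and $\int\phi_1=1$. Let $\chi\in C_c^\infty(1,2)$ be nonnegative and nonzero. Denote by $I_R$ the left side of (S4.1) for

$$\Phi(k,\omega)=e^{-\omega/R^2}\int dK\,\chi(K/R)\,\phi_1(k-K)\,\phi_2\Big(\frac{2\omega}K-k+\frac K2\Big).$$

This signed function is allowed, since it is dominated by a multiple of the one in Step 2. At fixed $K$ and $\lambda$, Eq. (S1.7) expresses the integral as

$$\int d\xi\,d\eta\,\hat\phi_1(\xi)\hat\phi_2(\eta)\,e^{-i\xi K+i\eta K/2}\,\Xi_\lambda[m/U,rU],\qquad U(p)=e^{i(\xi-\eta)p+i\eta p^2/K-p^2/2R^2}.$$

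Set $M=\ln R$. By (S1.6) and (S4.2), truncating at $M$ changes $I_R$ by $O(R^{-\infty})$. In (S3.1), the fast rapidities then produce the phase $e^{i\xi Y_1+i\eta Y_2}$, where

$$Y_1=\sum p_i-K,\qquad Y_2=\frac1K\sum p_i^2-\sum p_i+\frac K2 .$$

The factor $T_j$ is holomorphic in $(\xi,\eta)$. The estimates of Section S3 remain valid within distance $1/M$ of the supports, because $U^{\pm1}$ stays bounded on $[-2M,2M]$ there. Cauchy's estimates and integration by parts therefore gain any power of $[1+(|Y_1|+|Y_2|)/M]^{-1}$.

*Non-stationary configurations.* The region $|Y_1|+|Y_2|>R/100$ contributes $O(R^{-\infty})$, by (S3.2), (S3.3) and (S4.2).

In the complementary region, $\sum p_i\ge0.99K$ and $\sum p_i^2\le0.51K^2$. Every $|p_i|$ is then below $0.72K$. This forces $j\ge2$, and the two largest rapidities have modulus between $R/4j$ and $2R$. For $j=2$ both lie in $[R/4,2R]$. In the error terms, the integral over $K$ of the gained factor is $O(M)$. We also use

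$$(p_1-p_2)^2P_\lambda(p_1)P_\lambda(p_2)\le2\gamma\,[P_\lambda(p_1)+P_\lambda(p_2)] . \tag{S4.3}$$

*Three or more fast particles.* By (S3.3) and (S4.3), the integral over $p_1,p_2$ is at most $Cj^4R^{-3}$. Each further particle contributes $\int_{|p|>2M}P_\lambda\,p^{-2}dp\le C\ell^{-2}$. Since $\ell^{-2}$ is integrable against $c$, all terms with $j\ge3$ add up to $O(MR^{-3})$.

*Two fast particles.* The bracket in (S3.4) equals $\int m(q)e^{-i(\xi-\eta)q}dq+O(M^2/\ell+1/R)$. By (S4.3), the error contributes at most

$$CMR^{-3}\int c(d\lambda)\Big(\frac{M^2}\ell+\frac1R\Big)\int_{R/4}^{2R}P_\lambda r\,dp\le CM^3R^{-3}.$$

For $|\lambda|\ge R/8$ the last inequality follows from (S4.2). For $|\lambda|<R/8$ it follows from $\int_{R/4}^{2R}P_\lambda\,dp\le C/R$ and $\ell\le CR$.

The leading term can be extended to the square $\mathcal B=[R/4,2R]^2$ at a cost $O(R^{-\infty})$. This gives

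$$I_R=\int_{\mathcal B}W\,dp_1dp_2\int m(q)\,dq\int dK\,\chi(K/R)\,\phi_1(Y_1-q)\,\phi_2(Y_2+q)+O(M^3R^{-3}),$$

$$W=\frac\gamma2\,\frac{(p_1-p_2)^2}{p_1^2p_2^2}\,r(p_1)r(p_2)\,e^{-(p_1^2+p_2^2)/2R^2}\int c(d\lambda)P_\lambda(p_1)P_\lambda(p_2).$$

By (S4.3), $W\le CR^{-4}[s(p_1)+s(p_2)]$ on $\mathcal B$. Hence $\int_{\mathcal B}W\le CR^{-2}$.

Put $S=p_1+p_2$ and $v=(p_1-p_2)^2/2S$, so that $Y_2=vS/K+Y_1^2/2K$. The mean value theorem and the decay of $\phi_2'$ give

$$|\chi(K/R)\,\phi_2(Y_2+q)-\chi(S/R)\,\phi_2(v+q)|\le C(1+|q|)(1+Y_1^2)/R .$$

The integral over $K$ therefore equals $\chi(S/R)\phi_2(v+q)+O((1+|q|)^3/R)$. We conclude that

$$R^{5/2}I_R=\int\tau_R(dv)\int m(q)\,\phi_2(v+q)\,dq+O(M^3R^{-1/2}). \tag{S4.4}$$

Here $\tau_R$ is the image under $v$ of the positive measure $R^{5/2}\chi(S/R)\,W\,dp_1dp_2$ on $\mathcal B$. The condition $v\le V$ implies $|p_1-p_2|\le C\sqrt{RV}$, so (S4.2) gives

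$$\tau_R([0,V])\le C\sqrt V . \tag{S4.5}$$

On the right side of (S4.1) we have $r=1$ and

$$\int d\lambda\,P_\lambda(p_1)P_\lambda(p_2)=\frac{g/\pi}{(p_1-p_2)^2+g^2}.$$

Changing variables to $(S/R,v)$ shows that the corresponding measure tends to $C_\chi v^{-1/2}dv$, with

$$C_\chi=\frac{8\gamma g}{\pi\sqrt2}\int\chi(y)\,y^{-7/2}e^{-y^2/4}dy>0 .$$

By (S4.5), a subsequence of $\tau_R$ converges vaguely to a measure $\tau_+$ obeying the same bound. The admissible functions $\phi_2$ are dense in the Schwartz space, so (S4.1) and (S4.4) give (19) with the upper sign. The series (15) is invariant under reflection of all momenta and of $\lambda$. Applying the argument to the reflected state gives (19) with the lower sign.

**Step 4: the gas is thermal.** The transforms $\tilde\sigma(z)=\int e^{izq}\sigma(q)\,dq$ and $\tilde m(z)$ are entire, and $\tilde m(0)>0$. For $\pm\,{\rm Im}\,z>0$, Eq. (19) gives

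$$\frac{\tilde\sigma(z)}{\tilde m(z)}=\frac{(\mp iz)^{1/2}}{\sqrt\pi\,C_\chi}\int e^{izv}\,\tau_\pm(dv).$$

By (S4.5), the right side is bounded by $C|z/{\rm Im}\,z|^{1/2}$. The meromorphic function on the left therefore has no poles off the real axis. It has none on the axis either, since a pole would grow at least as $|{\rm Im}\,z|^{-1}$.

The ratio is thus entire. The mean of its modulus over circles centered at the origin is bounded, because $|\sin\varphi|^{-1/2}$ is integrable. By Cauchy's formula it is constant. Hence $r=\sigma/m$ is a constant $e^{\beta\mu}$, which means $w=\beta(p^2/2-\mu)$.

**Step 5: the spin rapidity is thermal.** Now $Z=\beta\mu$ identically. By (S4.1) and (S2.2), the measure $e^{\beta\mu}c$ satisfies the hypothesis of the uniqueness statement in Section S2. Therefore $e^{\beta\mu}c(d\lambda)=d\lambda$, that is,

$$\varrho(d\lambda)=\mathcal Ne^{-\beta\mu}\,n(\lambda)\,e^{-F(\lambda)}\frac{d\lambda}{2\pi}.$$

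This is (11), and the proof of Theorem 2 is complete. ∎
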